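\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\CK{{\mathcal K}}
\def\CU{{\mathcal U}}
\def\CO{{\mathcal O}}
\def\Lie{{\mathcal L}}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\II}{II}

\title[Instability of static multi-black holes]{Exponentially growing solutions of the linearized Einstein equations on static multi-black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
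We prove that every static vacuum black hole with compact horizon and zero cosmological constant, other than the Schwarzschild metric and the flat boosts, has exponentially growing gravitational perturbations on its universal cover and on all its finite covers of large degree. In particular the infinite chains of black holes of Myers and Korotkin-Nicolai are linearly unstable for all values of their parameters. For positive cosmological constant we prove instability of static configurations of two or more small black holes in the Newtonian regime.
\end{abstract}

\maketitle

\section{Introduction}

We study the linearized Einstein equations on static vacuum spacetimes in which several black holes are in equilibrium. Our main result concerns zero cosmological constant. Take a static black hole with compact horizon which is neither Schwarzschild nor flat. We show that its universal cover, and each of its finite covers of large degree, carries a solution with compactly supported Cauchy data which grows exponentially in every gauge. No symmetry and no smallness are assumed.

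The basic examples are the periodic solutions of Myers \cite{My} and of Korotkin and Nicolai \cite{KN}, whose universal cover is an infinite chain of black holes without struts. They escape the uniqueness theorems \cite{Is}, \cite{BM} because they are asymptotic to a Kasner metric. Reiris \cite{Re} proved that all the black holes considered here have the same topology and asymptotics as these examples. It was already suggested in \cite{KN} that the chain is unstable under perturbations which break its periodicity. As far as we know, this has not been proved for any value of the parameters.

The instability is produced far from the horizons, where the metric is close to the Levi-Civita metric of a line mass. We use a perturbation which vanishes at large distance and which, near the chain, comes from a diffeomorphism shifting the chain along its axis by a long sinusoidal wave. Its energy is the sum of two terms. One is a negative constant due to the mass of the chain. The other is the squared $H^1$ norm of a function on the transverse plane whose value at the origin is prescribed. As points have zero capacity in the plane, the second term can be made as small as we wish. For the same reason the zero resonance of the planar Laplacian becomes a negative eigenvalue under any attractive potential, see \cite{Si}.

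The closest earlier work is that of Gleiser \cite{Gl}, who found unstable modes of the exact Levi-Civita spacetime for certain boundary conditions on its singular axis. Here the spacetimes are regular and no boundary condition is imposed. The energy we use is the canonical energy of Hollands and Wald \cite{HW}. For asymptotically flat black holes, Prabhu and Wald \cite{PW} showed that its kinetic part is positive, and that a perturbation grows exponentially if its time derivative has negative energy. We prove the version of this principle that we need, by a convexity argument of the type introduced in \cite{LMP}. A better known long wave instability is that of black strings, see \cite{GL}, \cite{Col}. The Schwarzschild metric itself is linearly stable \cite{DHR}.

When the cosmological constant is positive, the expansion can balance the attraction of finitely many black holes. Static binaries were found numerically by Dias, Gibbons, Santos and Way \cite{DGSW}, who expected them to be dynamically unstable. Solutions with small black holes have since been constructed in \cite{LR1}, \cite{LR2} and \cite{St}. We prove the instability for families which satisfy Newtonian weak field bounds between the black holes. The sign of the energy then comes from Earnshaw's classical trace argument. This second result is partial, as it says nothing about large masses.

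Section \ref{Sec2} describes the backgrounds and determines their Kasner exponents. Section \ref{Sec3} contains the main theorem and reduces it to the existence of data with negative energy. These data are constructed in Section \ref{Sec4}. Positive cosmological constant is treated in Section \ref{Sec5}.

\section{The metrics of Myers-Korotkin-Nicolai type}
\label{Sec2}

Let $\Lambda\geq0$. A \emph{static triple} $(M,g,V)$ consists of a connected, orientable, metrically complete Riemannian $3$-manifold with boundary and a smooth function $V$, positive in the interior $M^\circ$ and zero on $\p M$, such that
\begin{equation}
\label{static}
\nabla^2V=V(\Ric-\Lambda g),\qquad \Delta V=-\Lambda V .
\end{equation}
The metric $\mathbf{g}=-V^2\dd t^2+g$ on $\R\times M^\circ$ then solves $\Ric(\mathbf g)=\Lambda\mathbf g$, and $g$ has scalar curvature $R=2\Lambda$. The components of $\p M$ are the horizons. They are totally geodesic, and $|\nabla V|$ is a positive constant $\kappa$ on each of them. We use the following classification.

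\begin{theorem}[Reiris \cite{Re}]
\label{Reiris}
Let $(M,g,V)$ be a static triple with $\Lambda=0$ and $\p M$ compact and not empty. Up to a constant factor in $V$, one of the following holds.
\begin{enumerate}
\item It is a Schwarzschild exterior.
\item It is a boost: $M=[0,\infty)_r\times{\mathbb T}^2$ is a flat product and $V=r$.
\item The horizons are spheres and $M$ is an open solid torus with finitely many open balls removed. Moreover there are a lattice $\Gamma\subset\R^2_{z,\phi}$ and numbers $p_0,p_1,p_2$ with $\sum p_i=\sum p_i^2=1$ such that, for every $N$, the end of $M$ has coordinates in $(r_0,\infty)_r\times\R^2/\Gamma$ in which $g$ and $V$ differ from
\begin{equation}
\label{Kasner}
\dd r^2+r^{2p_1}\dd z^2+r^{2p_2}\dd\phi^2,\qquad r^{p_0}
\end{equation}
by terms which are $\CO(r^{-N})$ together with their derivatives of order at most $N$.
\end{enumerate}
\end{theorem}

In the third case the triple is said to be of \emph{MKN type}. We then fix $N$ large, depending only on the exponents, and we arrange that $p_1\leq p_2$. The inclusion of the end induces a surjection $\Gamma\to\pi_1(M)=\Z$. Let $c=(c_1,c_2)$ generate its kernel.

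\begin{lemma}
\label{exponents}
For a triple of MKN type we have $0<p_0<1$, $p_1<0<p_2$ and $c_2\neq0$.
\end{lemma}

\begin{proof}
Let $T_r$ be the coordinate tori, $\nu$ their outer normal and $M_r$ the compact part of $M$ bounded by $T_r$. The flux of $\nabla V$ through $T_r$ equals the sum of $\kappa|\Sigma|$ over the horizons $\Sigma$, and it tends to $p_0|\R^2/\Gamma|$. Hence $p_0>0$. Since $p_1+p_2=1-p_0$ and $p_1p_2=p_0(p_0-1)$, either $p_0<1$ and $p_1<0<p_2$, or $p_0=1$ and $p_1=p_2=0$. We suppose that $p_0=1$ or $c_2=0$ and derive a contradiction.

The form $\omega_0=c_2\dd z-c_1\dd\phi$ annihilates $c$. It therefore extends from a neighborhood of infinity to a closed form on $M$, which is not exact. We can take it to be zero near the horizons. Let $\omega=\omega_0+\dd\theta$ minimize $\int_{M_r}V|\omega|^2$ under the condition $\theta|_{T_r}=0$, so that $\dv(V\omega)=0$. Near a horizon this is the Laplace equation, for functions independent of $\tau$, of the metric $g+V^2\dd\tau^2$ with $\tau$ of period $2\pi/\kappa$. That metric extends smoothly across $V=0$, see e.g.\ \cite{Ch}. Thus $\omega$ is smooth up to $\p M$. Bochner's formula and \eqref{static} give
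\[\dv(V\nabla_\omega\omega)=V|\nabla\omega|^2+V^{-1}\omega(\nabla V)^2 .\]

On $T_r$ put $u=\omega(\nu)$. The tangential part $\omega_T$ of $\omega$ is that of $\omega_0$. Let $\II$ and $H$ be the second fundamental form and the mean curvature of $T_r$, and put $H_V=H+\p_\nu\log V$ and $e=V^{-1}\dv_{T_r}(V\omega_T)$. Then
\[\nabla\omega(\nu,\nu)=-H_Vu-e,\qquad \nabla\omega(\omega_T,\nu)=\omega_T\cdot\nabla u-\II(\omega_T,\omega_T).\]
We integrate over $M_r$, and then by parts on $T_r$:
\[\int_{M_r}V|\nabla\omega|^2+V^{-1}\omega(\nabla V)^2=-\int_{T_r}V\big(H_Vu^2+2eu+\II(\omega_T,\omega_T)\big).\]
For the model \eqref{Kasner} we have $H_V=1/r$, $e=0$ and
\[\II(\omega_T,\omega_T)=r^{-1}\big(p_1c_2^2r^{-2p_1}+p_2c_1^2r^{-2p_2}\big),\]
which is nonnegative by our supposition. As $-H_Vu^2-2eu\leq e^2/H_V$, the integral over $M_r$ tends to zero when $r\to\infty$.

Fix a compact connected domain in $M^\circ$ whose interior contains a generator of $\pi_1(M)$. The $L^2$ norm of $\omega$ on it is bounded below, because the period of $\omega$ is fixed. After division by this norm, a subsequence converges in $H^1_{\rm loc}(M^\circ)$ to a nonzero parallel form which annihilates $\nabla V$. It extends to $\p M$ by parallel transport, and defines there a tangent vector field without zeros. This is impossible on a sphere.
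\end{proof}

Now put $\rho=r^{1-p_1}$ and $b=p_2/(p_0+p_2)\in(0,1)$. From $p_0p_2=p_1(p_1-1)$ we get $p_1/(1-p_1)=b^2-b$. After multiplying $g$, $z$ and $\phi$ by constants, \eqref{Kasner} becomes the Levi-Civita metric in Weyl coordinates:
\begin{equation}
\label{LC}
g_b=\rho^{2b^2-2b}(\dd\rho^2+\dd z^2)+\rho^{2b}\dd\phi^2,\qquad V_b=\rho^{1-b}.
\end{equation}

\section{Main result}
\label{Sec3}

\subsection{The linearized equations}
We write $\<\cdot,\cdot\>$ for the $L^2$ pairing of $g$ and a dot for the pointwise one. The linearization of the scalar curvature and its adjoint are
\[Ph=-\Delta\tr h+\dv\dv h-\Ric\cdot h,\qquad P^*W=\nabla^2W-(\Delta W)g-W\Ric .\]
By \eqref{static}, $P^*V=0$. The gradient of $g\mapsto\int W(R_g-2\Lambda)\,\dd v_g$ under compactly supported variations is
\[E(g,W)=P_g^*W+\tfrac12W(R_g-2\Lambda)g .\]
It vanishes at $(g,V)$. Its derivative $Q$ with respect to $g$ at this point is therefore a formally self-adjoint operator of second order. Invariance under diffeomorphisms gives, for every vector field $X$,
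\begin{equation}
\label{diffeo}
P\Lie_Xg=0,\qquad Q\Lie_Xg=-P^*(XV).
\end{equation}
The first identity is equivalent to $\dv P^*=0$.

Write a perturbation of $\mathbf g$ as $\gamma=-2Vv\,\dd t^2+2\beta_i\dd x^i\dd t+h$. Let $k$ be the corresponding variation of the second fundamental form of the slices $\{t={\rm const}\}$, and put $\hat k=k-(\tr k)g$. The linearized Einstein equations read, in ADM form,
\begin{equation}
\label{ADM}
\p_th=2Vk+\Lie_\beta g,\qquad \p_t\hat k=Qh+P^*v,\qquad Ph=0,\qquad \dv\hat k=0 .
\end{equation}
For a function $\alpha$ we put $k_\alpha=\nabla^2\alpha-\alpha(\Ric-\Lambda g)$. Then
\begin{equation}
\label{kalpha}
2Vk_\alpha=\Lie_{V\nabla\alpha-\alpha\nabla V}\,g,\qquad \hat k_\alpha=P^*\alpha,\qquad \tr k_\alpha=(\Delta+\Lambda)\alpha .
\end{equation}
A pure gauge solution $\gamma=\Lie_X\mathbf g$ has $k=k_\alpha$ with $\alpha=V\dd t(X)$.

\subsection{Main theorem}

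\begin{definition}
A static triple is \emph{exponentially unstable} if there are $\lambda,t_0>0$, a compact set $K\subset M^\circ$ and a smooth solution $\gamma$ of the linearized Einstein equations on $\R\times M^\circ$, with compact support in every slab $[-T,T]\times M^\circ$, such that
\[\|\gamma+\Lie_X\mathbf g\|_{C^1(\{t\}\times K)}\geq e^{\lambda t}\]
for all $t\geq t_0$ and all smooth vector fields $X$ on $\R\times M^\circ$. The norm includes the time derivative and is taken with respect to $\dd t^2+g$.
\end{definition}

\begin{theorem}
\label{MainThm}
Let $(M,g,V)$ be a static triple with $\Lambda=0$ and $\p M$ compact and not empty, which is neither a Schwarzschild exterior nor a boost. Then its universal cover is exponentially unstable. There exists $d_0$ such that its connected cover of degree $d$ is exponentially unstable for every $d\geq d_0$.
\end{theorem}

\begin{remark}
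\begin{enumerate}
\item The theorem applies to the chain of \cite{My}, \cite{KN} for every mass $m>0$ and every period $L>2m$. For this chain $b=1-2m/L$.
\item At each time the solution vanishes near the horizons and near infinity, so all its Sobolev energies are finite.
\item We do not estimate $d_0$, and we make no claim about covers of small degree. We do not claim that $\gamma$ is a single mode.
\end{enumerate}
\end{remark}

\subsection{Negative energy}
The potential and kinetic parts of the canonical energy are, up to constant factors,
\[\CU(h)=-\<Qh,h\>,\qquad \CK(k,k')=\int V\,\hat k\cdot k',\qquad \CK(k)=\CK(k,k).\]
We call a static triple \emph{admissible} in two cases: if it is a finite or infinite cover of a triple of MKN type, or if $\Lambda>0$, $M$ is compact and some horizon $\Sigma_c$ has area at least $4\pi/\Lambda$. The next lemma is a version of the positivity theorem of \cite{PW}. The boundary terms in its proof are those of the weighted Reilly formula \cite{LX}.

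\begin{lemma}
\label{kinetic}
On an admissible triple, let $k,h$ be $C^4$ tensors with compact support in $M^\circ$ such that $\dv\hat k=0$ and $Ph=0$. Then $\CK(k)\geq0$ and
\[\<\hat k,h\>^2\leq\CK(k)\int V^{-1}|h|^2 .\]
\end{lemma}

\begin{proof}
We choose a compact domain $D$ containing the supports, and a solution of $(\Delta+\Lambda)\alpha=-\tr k$ on $D$, as follows.

If $\Lambda=0$, the supports embed in a finite cover, and we work there. We let $D$ be bounded by the horizons and a large torus $T_r$. Since $p_0<1$, this torus has mean curvature $H>0$. We take $\alpha=0$ on $\p D$.

If $\Lambda>0$, we take $D=M$. The Dirichlet kernel of $\Delta+\Lambda$ is spanned by $V$, because $V>0$. We ask that $\alpha$ be a constant $\alpha_c$ on $\Sigma_c$ and zero on the other horizons. The solvability condition is $\kappa\alpha_c|\Sigma_c|=-\int V\tr k$, and it determines $\alpha_c$.

Put $Y=V\nabla\alpha-\alpha\nabla V$. By \eqref{kalpha}, if $\dv\hat k'=0$ on $D$ then $\CK(k',k_\alpha)=\int_{\p D}\hat k'(\nu,Y)$. In particular $\CK(k,k_\alpha)=0$. On $\p D$ the function $\alpha$ is locally constant, so that $\hat k_\alpha(\nu,\nu)=-H\p_\nu\alpha-\alpha\Ric(\nu,\nu)$. On $T_r$ we have $Y=V(\p_\nu\alpha)\nu$. On a horizon $Y=\kappa\alpha\nu$, $H=0$, and $\Lambda-\Ric(\nu,\nu)$ is the Gauss curvature. In the two cases we thus find
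\[\CK(k_\alpha)=-\int_{T_r}VH(\p_\nu\alpha)^2\leq0,\qquad\text{resp.}\qquad \CK(k_\alpha)=\kappa\alpha_c^2\big(2\pi\chi(\Sigma_c)-\Lambda|\Sigma_c|\big)\leq0 .\]
As $k+k_\alpha$ is trace free, it follows that
\[\CK(k)\geq\CK(k+k_\alpha)=\int_DV|k+k_\alpha|^2 .\]
Finally $\<\hat k,h\>=\<\hat k+P^*\alpha,h\>=\<k+k_\alpha,h\>$, and we apply the Cauchy-Schwarz inequality.
\end{proof}

\begin{proposition}
\label{growth}
Suppose that on an admissible triple there is $h_0\in H^{10}$, with compact support in $M^\circ$, such that $Ph_0=0$ and $\CU(h_0)<0$. Then the triple is exponentially unstable.
\end{proposition}

\begin{proof}
The metric $V^{-2}g$ is complete on $M^\circ$, because $V$ vanishes to first order at the horizons and grows at most like $r$. Hence $\R\times M^\circ$ is globally hyperbolic. The data $h=h_0$, $k=0$ satisfy the constraints. Solving the Cauchy problem in the de Donder gauge, see e.g.\ \cite{FH}, we obtain a solution of \eqref{ADM} of class $C^6$ with compact support in every slab.

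By \eqref{diffeo} and $Ph=0$, the tensor $Qh+P^*v$ is orthogonal to $\Lie_\beta g$. Therefore
\[\frac{\dd}{\dd t}\CK(k)=\<Qh+P^*v,\p_th-\Lie_\beta g\>=\<Qh,\p_th\>=-\frac12\frac{\dd}{\dd t}\CU(h),\]
and $2\CK(k)+\CU(h)=\CU(h_0)$. For $Z(t)=\<\hat k(t),h(t)\>$ we get $Z(0)=0$ and
\[Z'=-\CU(h)+2\CK(k)=4\CK(k)+|\CU(h_0)| .\]
For $t\geq0$ put
\[y(t)=\Big(\int V^{-1}|h_0|^2\Big)^{1/2}+2\int_0^t\CK(k(s))^{1/2}\dd s .\]
The first equation in \eqref{ADM} gives $Z(t)=\<\hat k(t),h_0\>+2\int_0^t\CK(k(t),k(s))\dd s$. By Lemma \ref{kinetic} and the Cauchy-Schwarz inequality for $\CK$, we have $2Z\leq yy'$. We also have $Z'>y'^2$. Consequently $Z/y^2$ is strictly increasing. Let $\lambda>0$ be its value at $t=1$. For $t\geq1$ we obtain $Z'\geq4Z^2/y^2\geq4\lambda Z$, and so $Z(t)\geq Z(1)e^{4\lambda(t-1)}$.

By \eqref{ADM} and the symmetry of $Q$ and $\CK$, the quantity
\[\<\hat k(2t-s),h(s)\>+\<\hat k(s),h(2t-s)\>\]
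does not depend on $s$. Comparing $s=0$ with $s=t$, we find $\<\hat k(2t),h_0\>=2Z(t)$. Thus
\begin{equation}
\label{observable}
\<\hat k(t),h_0\>\geq Ce^{2\lambda t},\qquad t\geq2,\quad C>0 .
\end{equation}

We now average the time translates of the solution against a nonzero, nonnegative function in $C_c^\infty(0,1)$. This preserves \eqref{observable}, with another constant. The result is smooth, since all its time derivatives are $C^6$ and the spatial part of the wave operator is elliptic. A gauge transformation adds $P^*\alpha$ to $\hat k$ and does not change $\<\hat k(t),h_0\>$. This pairing is bounded by a constant times the $C^1$ norm of the solution on $\{t\}\times{\rm supp}\,h_0$, which proves the proposition.
\end{proof}

\section{Construction of data with negative energy}
\label{Sec4}

\subsection{Range and cokernel of $P$}
We correct approximate solutions of $Ph=0$ locally, in the manner of Corvino \cite{Co}.

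\begin{lemma}
\label{range}
Let $(\Omega,g)$ be a compact connected Riemannian $3$-manifold with smooth boundary. The range of $P:H_0^{10}(\Omega)\to H_0^8(\Omega)$ consists of the functions orthogonal to all smooth solutions of $P^*u=0$ on $\Omega$.
\end{lemma}

\begin{proof}
We have $\nabla^2u=P^*u-\frac12(\tr P^*u)g+u(\Ric-\frac12Rg)$. The inequality of Ne\v{c}as states that $\|u\|_{H^{-s}}\leq C(\|\nabla u\|_{H^{-s-1}}+\|u\|_{H^{-s-1}})$ for all integers $s$, see \cite{AG}. Applied twice, it gives
\[\|u\|_{H^{-8}(\Omega)}\leq C\big(\|P^*u\|_{H^{-10}(\Omega)}+\|u\|_{H^{-9}(\Omega)}\big).\]
The embedding $H^{-8}\subset H^{-9}$ is compact, so $P^*$ and $P$ have closed range. Solutions of $P^*u=0$ are smooth in the interior by ellipticity. They are smooth up to the boundary, since $(u,\dd u)$ solves a linear ordinary differential equation along every curve.
\end{proof}

We combine this lemma with the following elementary fact.
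\begin{quote}
$(*)$ Let $A_j\to A$ in norm be bounded operators between Hilbert spaces, with $A$ onto, and let $f_j\to0$. Then for large $j$ the equations $A_jx_j=f_j$ have solutions with $x_j\to0$.
\end{quote}

\begin{lemma}
\label{cokernel}
Let $\Omega=D\times(\R/\Z)_\phi$, where $D$ is a compact connected smooth domain in the half plane $\{\rho>0\}$. For the metric $g_b$, the solutions of $P^*u=0$ on $\Omega$ are the multiples of $V_b$.
\end{lemma}

\begin{proof}
We use the form \eqref{Kasner} and write $u=V\theta$. By \eqref{kalpha}, $k_u=0$ and $V^2\nabla\theta$ is a Killing field. It preserves $|\Ric|^2$, which is a nonzero multiple of $r^{-4}$. Hence $\p_r\theta=0$. The $rz$ and $\phi\phi$ components of $k_u=0$ now read $(p_0-p_1)\p_z\theta=0$ and $\p_\phi^2\theta=0$. As $p_1<p_0$ and $\phi$ is periodic, $\theta$ is constant.
\end{proof}

\subsection{Removing a pure gauge part}

\begin{lemma}
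\label{gauge}
Let $(g,V)$ solve \eqref{static} on an open manifold. Let $h'$, $v$, $X$ be such that $Ph'=0$ and such that $h=h'-\Lie_Xg$ and $v-XV$ have compact support. Then $Ph=0$, the tensor $Qh'+P^*v$ has compact support, and
\[\CU(h)=-\<Qh'+P^*v,h'\>.\]
\end{lemma}

\begin{proof}
By \eqref{diffeo}, $Ph=0$ and $Qh'+P^*v=Qh+P^*(v-XV)$. The last term is orthogonal to $h'$. Moreover $\<Qh,\Lie_Xg\>=-\<h,P^*(XV)\>=0$.
\end{proof}

\subsection{Computation of the energy on the Levi-Civita metric}
We work with \eqref{LC}, for $z\in\R/2\pi\Z$ and $\phi\in\R/\Z$. In this subsection $\nabla$, $\dv$ and $\Delta$ are the flat operators in $(\rho,z)$. The metric $e^{2A}(\dd\rho^2+\dd z^2)+e^{2B}\dd\phi^2$ has scalar curvature
\[R=-2e^{-2A}S,\qquad S=\Delta A+\Delta B+|\nabla B|^2 .\]
For $g_b$ we have $A=(b^2-b)\log\rho$ and $B=b\log\rho$. Let $h'$ be the variation of $g_b$ given by
\[\delta B=F(\rho)\cos z,\qquad \delta A+\delta B=G(\rho)\cos z .\]
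The equation $Ph'=0$ becomes
\begin{equation}
\label{ODE}
G''-G=-\frac{2b}{\rho}F' .
\end{equation}
The vector field
\[X_0=\sinh\rho\cos z\,\p_\rho+\cosh\rho\sin z\,\p_z\]
is conformal for $\dd\rho^2+\dd z^2$. With $q(\rho)=\rho^{-1}\sinh\rho$, the tensor $\Lie_{X_0}g_b$ is of the above form, and it corresponds to $F=bq$, $G=\cosh\rho+b^2q$.

Let $F\in C^\infty([0,\infty))$ be equal to $bq$ near $0$ and to zero for large $\rho$. Let $G$ be the solution of \eqref{ODE} which equals $\cosh\rho+b^2q$ near $0$. For $u=\cosh\rho$ and $u=\sinh\rho$ we have $(G'u-Gu')'=-2bF'u/\rho$. Since $G(0)=1+b^2$ and $G'(0)=0$, the function $G$ vanishes for large $\rho$ if and only if
\begin{equation}
\label{moments}
\ell_1(F):=\int_0^\infty F'\,\frac{\cosh\rho}{\rho}\,\dd\rho=0,\qquad \ell_2(F):=\int_0^\infty F'q\,\dd\rho=-\frac{1+b^2}{2b}.
\end{equation}
Assume \eqref{moments}. Let $X=\eta(\rho)X_0$, where $\eta=1$ near $0$ and $\eta=0$ for large $\rho$. Then $h=h'-\Lie_Xg_b$ has compact support in $\{0<\rho<\infty\}$ and solves $Ph=0$.

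\begin{lemma}
\label{energy}
We have
\[\CU(h)=4\pi\Big(I(F)-\frac{1-b^2}{2}\Big),\qquad I(F):=\int_0^\infty(F'^2+F^2)\,\rho\,\dd\rho .\]
\end{lemma}

\begin{proof}
For general $A,B$ and a function $W(\rho,z)$, put $\sigma=We^B$. Then $WR\,\dd v_g=-2\sigma S\,\dd\rho\dd z\dd\phi$. Varying $A$ and $B$ at fixed $W$, we find that the density $E(g,W)\cdot\delta g\,\dd v_g$ equals
\begin{equation}
\label{EL}
\big(-2(\delta A+\delta B)\Delta\sigma+4\,\delta B\dv(\sigma\nabla B)-2\,\delta B\,\sigma S\big)\dd\rho\dd z\dd\phi .
\end{equation}
At $(g_b,V_b)$ we have $\sigma=\rho$. Take $v=V_b(q-F)\cos z$, cut off for large $\rho$ beyond the support of $h'$. Near $\rho=0$ we have $v=XV_b$, so Lemma \ref{gauge} applies.

On the support of $h'$, the variation of $\sigma$ in the direction $(h',v)$ is the harmonic function $\sinh\rho\cos z$. The variation of $S$ is zero. Linearizing \eqref{EL}, we obtain
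\[(Qh'+P^*v)\cdot h'\,\dd v_g=4\cos^2z\;F\big((\rho F'+bq)'-\rho F\big)\,\dd\rho\dd z\dd\phi .\]
We integrate by parts in $\rho$ and use $F(0)=b$, $q(0)=1$. This gives $\CU(h)=4\pi\big(I(F)+b^2+b\,\ell_2(F)\big)$. It remains to insert \eqref{moments}.
\end{proof}

\subsection{Sign of the energy}

\begin{lemma}
\label{small}
There are functions $F$ as above which satisfy \eqref{moments} and for which $I(F)$ is arbitrarily small.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For small $\varepsilon>0$ the function $F_\varepsilon=bq\,\chi(\log\rho/\log\varepsilon)$ equals $bq$ near $0$, and $I(F_\varepsilon)=\CO(1/|\log\varepsilon|)$. It suffices to show that, for every $\delta>0$, the map $(\ell_1,\ell_2)$ sends
\[\{\psi\in C_c^\infty(0,\infty)\,:\,I(\psi)\leq\delta\}\]
onto $\R^2$. Indeed we can then take $F=F_\varepsilon+\psi$. The image is convex and symmetric. We therefore only have to check that no nonzero combination $\ell=a_1\ell_1+a_2\ell_2$ is bounded on this set.

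Fix a nonzero $\psi\geq0$ in $C_c^\infty(1,2)$. If $a_1\neq0$, consider $\psi(\rho/\varepsilon)$ as $\varepsilon\to0$. Then $I$ stays bounded, while $\ell=a_1\varepsilon^{-1}\int\psi\rho^{-2}\dd\rho+\CO(1)$. If $a_1=0$, consider $\psi(\rho-n)$ as $n\to\infty$. Then $I=\CO(n)$, while $|\ell_2|=\int\psi(\rho-n)q'(\rho)\dd\rho$ grows exponentially.
\end{proof}

Since $0<b<1$, Lemmas \ref{energy} and \ref{small} give a tensor $h$ with $\CU(h)<0$. We fix it from now on.

\subsection{Localization along the axis}

\begin{lemma}
\label{model}
On $(0,\infty)_\rho\times\R_z\times(\R/\Z)_\phi$, endowed with \eqref{LC}, there is a compactly supported $h_b\in H^{10}$, independent of $\phi$, such that $Ph_b=0$ and $\CU(h_b)<0$.
\end{lemma}

\begin{proof}
The map $(\rho,z,\phi)\mapsto(\mu\rho,\mu z,\mu^{(1-b)^2}\phi)$ multiplies $g_b$ by $\mu^{2(1-b+b^2)}$ and $V_b$ by $\mu^{1-b}$. As $h$ does not depend on $\phi$, its pull back $h_\mu$ is well defined. It solves $Ph_\mu=0$, it has frequency $\mu$ in $z$, and its mean energy $U(\mu)$ per unit length in $z$ is negative. For a nonzero real $\psi\in C_c^\infty(1,2)$ put $h_*=\int\psi(\mu)h_\mu\dd\mu$. This tensor has compact support in $\rho$, and it decays rapidly in $z$ with all its derivatives. By Plancherel's formula,
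\[\CU(h_*)=2\pi\int\psi(\mu)^2U(\mu)\dd\mu<0 .\]

Let $\chi$ be as in the proof of Lemma \ref{small} and put $h_n^\pm=\chi(\pm z-n)h_*$. The function $Ph_n^\pm$ is supported in $n+1\leq\pm z\leq n+2$. It is orthogonal to $V_b$, because $P^*V_b=0$ and $h_n^\pm$ decays. We apply Lemmas \ref{range} and \ref{cokernel} on translates of a fixed domain and average in $\phi$. This gives compactly supported tensors $e_n^\pm$, independent of $\phi$, with $Pe_n^\pm=Ph_n^\pm$ and $e_n^\pm\to0$ in $H^{10}$. For large $n$ we can take $h_b=h_*-h_n^+-h_n^-+e_n^++e_n^-$.
\end{proof}

\subsection{Proof of the main theorem}
By Theorem \ref{Reiris} the triple is of MKN type. In the universal cover $\tilde M$, the preimage of the end is $(\rho_0,\infty)\times\R^2/\Z c$. By Lemma \ref{exponents} we may assume $c_2>0$. Choose $\Omega=D\times\R/\Z$ as in Lemma \ref{cokernel}, containing the support of $h_b$ in its interior. For a large integer $j$ define $\mu_j$ by $\mu_j^{(1-b)^2}=jc_2$, and put
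\[\Psi_j:\Omega\to\tilde M,\qquad \Psi_j(\rho,z,\phi)=(\mu_j\rho,\ \mu_jz+jc_1\phi,\ jc_2\phi).\]
This is a covering of degree $j$ onto its image. Its deck group is generated by $\phi\mapsto\phi+1/j$. The pairs
\[g_j=\mu_j^{-2(1-b+b^2)}\Psi_j^*g,\qquad V_j=\mu_j^{b-1}\Psi_j^*V\]
solve \eqref{static} and are invariant under the deck group. Up to the errors in Theorem \ref{Reiris}, they are obtained from \eqref{LC} by replacing $\dd z$ with $\dd z+(jc_1/\mu_j)\dd\phi$. Now $j/\mu_j\to0$, because $(1-b)^2<1$. Hence $(g_j,V_j)\to(g_b,V_b)$ in $C^{20}(\Omega)$ if $N$ is large enough. We write $P_j$ and $\CU_j$ for the corresponding operators and energies.

Fix a nonzero $\psi\geq0$ in $C_c^\infty(\Omega^\circ)$. By Lemmas \ref{range} and \ref{cokernel}, the map $(e,a)\mapsto Pe+a\psi$ is onto from $H^{10}_0(\Omega)\times\R$ to $H^8_0(\Omega)$. Since $P_jh_b\to0$, the fact $(*)$ gives $(e_j,a_j)\to0$ with
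\[P_j(h_b+e_j)+a_j\psi=0 .\]
Pairing with $V_j$ shows that $a_j=0$. We average $e_j$ over the deck group, which preserves both the equation and the convergence. Then $\CU_j(h_b+e_j)\to\CU(h_b)<0$.

For one large $j$, the tensor $h_b+e_j$ thus descends to a compactly supported $h_0\in H^{10}$ on $\tilde M$ with $Ph_0=0$ and $\CU(h_0)<0$. A neighborhood of its support projects injectively to every finite cover of sufficiently large degree. The theorem follows from Proposition \ref{growth}. \qed

\section{Growing solutions for positive cosmological constant}
\label{Sec5}

We now turn to small black holes in a static universe with $\Lambda>0$. In the Newtonian approximation, masses of order $m$ are in equilibrium at distances of order $d$ when $m$ is comparable to $\Lambda d^3$, see \cite{DGSW}. We choose units in which $d$ is of order one. Both $\Lambda$ and the gravitational field are then small, and of the same order.

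Accordingly, let $(M_j,g_j,V_j)$ be compact static triples with $\Lambda_j>0$ and $\Lambda_j\to0$. Let $\mathcal S=\{x_1,\dots,x_n\}\subset\R^3$ with $n\geq2$, and let $g_0$ be the Euclidean metric. We make three assumptions.
\begin{enumerate}
\item[(A1)] $M_j$ has a horizon of area at least $4\pi/\Lambda_j$.
\item[(A2)] There are open sets exhausting $\R^3\setminus\mathcal S$, and embeddings of them into $M_j^\circ$, for which $(g_j-g_0)/\Lambda_j$ and $(V_j-1)/\Lambda_j$ are bounded in $C^\infty_{\rm loc}(\R^3\setminus\mathcal S)$.
\item[(A3)] For $i=1,2$, the outward flux of $\nabla V_j$ through a fixed sphere which encloses $x_i$ and no other point of $\mathcal S$ is at least $C\Lambda_j$, with $C>0$.
\end{enumerate}
The first assumption refers to the cosmological horizon, whose area is $12\pi/\Lambda$ in De Sitter space. The third says that two of the bodies have Komar mass of order $\Lambda_j$. We assume no symmetry, and nothing on the geometry close to the bodies.

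\subsection{The Newtonian limit}
After passing to a subsequence, the two quotients in (A2) converge to a tensor $\dot g$ and a function $\Phi$. By \eqref{static}, $\Delta\Phi=-1$ and the linearized Ricci tensor of $\dot g$ is $\nabla^2\Phi+g_0$. The linearized Ricci tensor of $2fg_0$ is $-\nabla^2f-(\Delta f)g_0$. Hence $\dot g+(2\Phi+\frac12|x|^2)g_0$ has zero linearized curvature. As $\R^3\setminus\mathcal S$ is simply connected, this tensor equals $\Lie_Yg_0$ for some vector field $Y$, by Saint-Venant's theorem. We compose the embeddings with $x\mapsto x-\Lambda_jY(x)$ on the compact set where they will be used. We can then assume
\[\dot g=-\big(2\Phi+\tfrac12|x|^2\big)g_0 .\]

Let $u_i$ be the singular part of $-\Phi$ at $x_i$. It is harmonic in $\R^3\setminus\{x_i\}$, it tends to zero at infinity, and $\Phi+u_i$ is smooth at $x_i$. At infinity $u_i=m_i/|x|+\CO(|x|^{-2})$, and this expansion can be differentiated. By (A3), $m_1,m_2>0$. For a function $f$ harmonic near $x_i$, and for small $r=|x-x_i|$, put
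\[[f]_i=\int_{|x-x_i|=r}(u_i\p_rf-f\p_ru_i).\]
This does not depend on $r$, and $[1]_i=4\pi m_i$. The integral does not change when $u_i$ and $f$ are translated together. Hence, for $\xi\in\R^3$,
\begin{equation}
\label{translate}
\int_{|x-x_i|=r}\big(f\,\p_r\p_\xi u_i-\p_\xi u_i\,\p_rf\big)=[\p_\xi f]_i .
\end{equation}
Let $P_0,Q_0$ be the operators of $(g_0,1)$. Then $-Q_0$ is the linearized Einstein tensor, and
\begin{equation}
\label{flat}
P_0(2fg_0)=-4\Delta f,\qquad Q_0(2fg_0)=P_0^*f,\qquad \tr Q_0h=\tfrac12P_0h,\qquad \tr P_0^*f=-2\Delta f .
\end{equation}

\subsection{Energy of a displacement}
We move the first two bodies and keep their center of mass fixed. For a unit vector $e$ let $\xi_1=e/m_1$, $\xi_2=-e/m_2$, and $\xi_i=0$ for $i>2$. The function $w=\sum_i\p_{\xi_i}u_i$ is harmonic outside $\mathcal S$ and is $\CO(|x|^{-3})$ at infinity. Near $x_i$ put
\[s_i=\p_{\xi_i}\dot g-2wg_0,\qquad f_i=\p_{\xi_i}\Phi+w .\]
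Both extend smoothly across $x_i$, with $P_0s_i=0$ and $\Delta f_i=0$.

For every $\delta>0$ there is $s\in H^{10}_{\rm loc}(\R^3)$ such that
\[P_0s=0,\qquad s=s_i\ \text{near }x_i,\qquad s=-2wg_0\ \text{near infinity},\qquad \int|\nabla s|^2\leq\delta .\]
To see this, cut off $s_i$ in a small annulus $r\leq|x-x_i|\leq2r$, and cut off $-2wg_0$ in a large annulus $L\leq|x|\leq2L$. In each annulus the error in $P_0s=0$ is orthogonal to the affine functions, by integration by parts. For the large annulus this uses the decay of $w$. The affine functions are the kernel of $P_0^*$, so Lemma \ref{range} removes the errors, after rescaling to an annulus of unit size. By scaling, the total Dirichlet integral is $\CO(r)+\CO(L^{-5})$.

Let $f\in C^\infty(\R^3)$ be equal to $f_i$ near $x_i$ and to $w$ near infinity. Put
\[h'=2wg_0+s,\qquad v=f-w .\]
These vanish for large $|x|$, they equal $\p_{\xi_i}\dot g$ and $\p_{\xi_i}\Phi$ near $x_i$, and $P_0h'=0$. By \eqref{flat},
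\[T:=Q_0h'+P_0^*v=Q_0s+P_0^*f,\qquad \tr T=-2\Delta f .\]
The tensor $T$ has compact support in $\R^3\setminus\mathcal S$, because $Q_0\dot g+P_0^*\Phi=g_0$ is constant. Moreover $\<T,s\>=\<Q_0s,s\>=\CO(\delta)$. Green's formula and \eqref{translate} now give
\[-\<T,h'\>=4\int w\,\Delta f+\CO(\delta)=4\sum_{i=1,2}[\p_{\xi_i}f_i]_i+\CO(\delta).\]

Let $e$ run through an orthonormal basis. We have
\[\p_{\xi_1}f_1=m_1^{-2}\p_e^2(\Phi+u_1)-(m_1m_2)^{-1}\p_e^2u_2 ,\]
and the sum of these three functions is the constant $-m_1^{-2}$. In the same way the three functions $\p_{\xi_2}f_2$ add up to $-m_2^{-2}$. Hence, for one vector of the basis and for $\delta$ small enough,
\begin{equation}
\label{Earnshaw}
-\<T,h'\>\leq-\frac{16\pi}{3}\Big(\frac1{m_1}+\frac1{m_2}\Big)+\CO(\delta)<0 .
\end{equation}

\subsection{Solving the constraint}
Let $\chi_i$ be cutoff functions with disjoint supports, equal to $1$ near $x_i$ and supported where $s=s_i$ and $f=f_i$. Let $\Omega$ be a large closed ball with small open balls around the $x_i$ removed. We choose it so that $h'$ and $v$ vanish near the outer boundary and $\chi_i=1$ near the $i$-th inner one. For $\zeta\in\R^3$ put $\xi_1^\zeta=\xi_1+\zeta$, and $\xi_i^\zeta=\xi_i$ for $i\geq2$. Define
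\[h_j^\zeta=\Big(1-\sum\chi_i\Big)h'+\frac1{\Lambda_j}\sum\chi_i\,\Lie_{\xi_i^\zeta}g_j,\qquad v_j^\zeta=\Big(1-\sum\chi_i\Big)v+\frac1{\Lambda_j}\sum\chi_i\,\p_{\xi_i^\zeta}V_j .\]
Let $P_j,Q_j,\CU_j$ refer to $(g_j,V_j)$. The function $P_jh_j^\zeta$ is affine in $\zeta$, and it vanishes near $\p\Omega$ by \eqref{diffeo}. It converges in $H_0^8(\Omega)$ to $\psi_\zeta=P_0(\chi_1\p_\zeta\dot g)$. For an affine function $\ell$, Green's formula, \eqref{flat} and \eqref{translate} give
\[\int_\Omega\ell\,\psi_\zeta=4[\p_\zeta\ell]_1=16\pi m_1\p_\zeta\ell .\]

Fix a nonzero $\psi\geq0$ in $C_c^\infty(\Omega^\circ)$. Since $m_1\neq0$, Lemma \ref{range} shows that the map $(h'',\zeta,a)\mapsto P_0h''+\psi_\zeta+a\psi$ is onto from $H_0^{10}(\Omega)\times\R^3\times\R$ to $H^8_0(\Omega)$. By $(*)$ there are $(h_j'',\zeta_j,a_j)\to0$ such that $h_j'=h_j^{\zeta_j}+h_j''$ solves $P_jh_j'+a_j\psi=0$. Put
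\[X_j=\Lambda_j^{-1}\sum\chi_i\xi_i^{\zeta_j},\qquad h_j=h_j'-\Lie_{X_j}g_j .\]
Then $h_j\in H^{10}_0(\Omega)$, so it extends by zero to $M_j$. Pairing $P_jh_j=-a_j\psi$ with $V_j$ shows that $a_j=0$. Lemma \ref{gauge} gives
\[\CU_j(h_j)=-\big\<Q_jh_j'+P_j^*v_j^{\zeta_j},h_j'\big\>\longrightarrow-\<T,h'\>,\]
which is negative by \eqref{Earnshaw}. The triples are admissible by (A1), so Proposition \ref{growth} applies. As the argument can be started from any subsequence, we have proved:

\begin{theorem}
\label{MainThmDS}
Let $(M_j,g_j,V_j)$ be compact static triples with $\Lambda_j>0$ and $\Lambda_j\to0$ which satisfy {\rm(A1)}, {\rm(A2)} and {\rm(A3)}. Then $(M_j,g_j,V_j)$ is exponentially unstable for all sufficiently large $j$.
\end{theorem}

\begin{remark}
Assumptions (A2) and (A3) express the Newtonian approximation on which the binaries of \cite{DGSW}, \cite{LR1} and the clusters of \cite{St} are modelled. We take them as hypotheses and have not derived them from the estimates of these papers. The theorem does not cover black holes whose size is comparable to the cosmological radius. Nor does it cover a small black hole whose distance to all the others is of that order. In these cases the question remains open.
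\end{remark}

\end{document}
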